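\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand\bD{\mathbb{D}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bY{\mathbb{Y}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cR{\mathcal{R}}
\newcommand\Ht{\widetilde{H}_{p,\theta}^{\gamma+2,(2)}}
\newcommand\bHt{\widetilde{\bH}_{p,\theta}^{\gamma+2,(2)}}
\newcommand\Hneu{\mathfrak{H}_{neu}^{\gamma+2}(p,\theta,\tau)}

\begin{document}

\title[The Neumann problem for SPDEs: a short proof]{A short proof of the solvability of the Neumann problem for stochastic partial differential equations}
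\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Ryu proved that the Neumann problem for semi-linear stochastic parabolic equations with gradient noise in a half space is uniquely solvable in weighted Sobolev spaces of any real order. We give a short proof of their theorem in its full generality. The normal derivative of the solution is constructed first, and the solution is then recovered from an equation that contains only tangential derivatives. All orders of regularity are treated at once, without kernel estimates, interpolation between orders, or the method of continuity.
\end{abstract}

\maketitle

\section{Introduction}

The smoothness of solutions to stochastic partial differential equations (SPDEs) on a domain depends strongly on the boundary condition. This paper concerns the homogeneous Neumann problem
\begin{equation} \label{maineq}
\begin{cases}
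du=\left(a^{ij}(t)D_{ij}u+f(u)\right)dt+\left(\sigma^{ik}(t)D_iu+g^k(u)\right)dw_t^k,\quad t>0,\ x\in\bR^d_+,\\
D_du|_{x_d=0}=0,\\
u(0,\cdot)=u_0
\end{cases}
\end{equation}
on $\bR^d_+:=\{x\in\bR^d:x_d>0\}$. The $w^k$ are independent real Wiener processes. The coefficients are predictable functions of $(\omega,t)$, with no continuity in $t$. Repeated indices are summed over $1\leq i,j\leq d$ and $k\geq1$.

Kim and Ryu \cite[Theorem 2.7]{KR} established existence, uniqueness, and a maximal regularity estimate for \eqref{maineq} in spaces built on the weighted Sobolev spaces $H^\gamma_{p,\theta}$, for all $\gamma\in\bR$ and $p\geq2$. Our aim is to give a shorter proof of this result, which is restated as Theorem \ref{thm_main}. The H\"older estimates in \cite{KR} are separate results and are not discussed here.

The $L_p$-theory of SPDEs in the whole space is due to Krylov \cite{Kry99}, and the weighted theory of the Dirichlet problem in a half space to Krylov and Lototsky \cite{KL}. For deterministic equations, it is classical to study the Neumann problem through the Dirichlet problem satisfied by $D_du$ (see e.g.\ \cite[Chapter 9]{Kry08}). Kozlov and Nazarov \cite{KN} and Dong, Kim, and Zhang \cite{DKZ} did this in weighted spaces, with coefficients measurable in time. In both papers, the tangential derivatives are estimated by viewing the equation as one in $x'=(x_1,\dots,x_{d-1})$, with $x_d$ as a parameter.

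The proof in \cite{KR}, the only earlier one we know, carries these two reductions over to SPDEs and obtains an a priori estimate for $\gamma=0,1,2,\dots$. Existence is then derived from Neumann heat kernel estimates and the method of continuity. Non-integer $\gamma>0$ is reached by complex interpolation, and $\gamma<0$ by an induction involving a degenerate elliptic operator. These steps require density, trace, interpolation, and lifting theorems for a new scale of function spaces.

We use the same two reductions, but to construct the solution rather than to estimate it. For the linear equation, we first solve the Dirichlet problem that $D_du$ ought to satisfy, and call its solution $v$. We then write $v$ for $D_du$ wherever a normal derivative occurs in \eqref{maineq}. What remains is an equation for $u$ with only tangential derivatives, which needs no boundary condition. Two points have to be settled.

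The first is to solve this tangential equation in $H^\gamma_{p,\theta}$. For general $\gamma$ the norm is nonlocal in $x_d$, so $x_d$ cannot simply be frozen. However, the norm is a weighted sum of $L_p$-norms of the functions
\begin{equation*}
(1-e^{2m}\Delta)^{\gamma/2}\big(\zeta(e^{-m}x_d)u\big),\qquad m\in\bZ,
\end{equation*}
where $\zeta$ is a cutoff function, and the operators acting on $u$ here commute with the tangential equation. Hence the $L_p$-estimate passes to $H^\gamma_{p,\theta}$ for every $\gamma$ and $\theta$, with the same constant. A related commutation property is used for uniqueness in \cite[Lemma 6.3]{KR}.

The second point is to show that $D_du=v$. This holds because both sides solve the same tangential equation.

The only solvability results we quote are those of \cite{Kry99} and \cite{KL}. Both are also used in \cite{KR}, and neither involves the Neumann condition. No result of \cite{KR} is used.

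Section \ref{sec_main} contains the definitions and the statement of the theorem, and Section \ref{sec_known} lists the results that we quote. The tangential equation is solved in Section \ref{sec_tan}, and the theorem is proved in Section \ref{sec_proof}.

We close with some notation. We write $x=(x',x_d)$, $\bR_+:=(0,\infty)$, $D_i:=\partial/\partial x_i$, and $D_{ij}:=D_iD_j$. The collection of all spatial derivatives of order $r$ is denoted by $D_x^ru$, and $D_{x'}^\alpha$ is a derivative in $x'$ with multi-index $\alpha$. The action of a distribution $u$ on a test function $\phi$ is $(u,\phi)$. A function on $\bR_+$ is regarded as a function of $x_d$. Unless stated otherwise, constants $N$ depend only on $d,\gamma,p,\theta,\delta_0,\delta_1$, and $T$. They never depend on the stopping time $\tau\leq T$.

\section{Preliminaries and main result} \label{sec_main}

Let $(\Omega,\cF,\bP)$ be a complete probability space with a filtration $\{\cF_t\}$ satisfying the usual conditions, and let $w^1,w^2,\dots$ be independent Wiener processes relative to it. Throughout, $p\in[2,\infty)$, $T\in(0,\infty)$, and $\tau\leq T$ is a stopping time.

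\subsection{Weighted Sobolev spaces}

For $\gamma\in\bR$, let $H_p^\gamma:=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$. Fix a nonnegative $\zeta\in C_c^\infty(\bR_+)$ such that
\begin{equation} \label{partition}
\sum_{m\in\bZ}\zeta_m^2=1\ \text{ on }\bR^d_+,\qquad\text{where }\zeta_m(x):=\zeta(e^{-m}x_d).
\end{equation}
For $\theta\in\bR$, the space $H^\gamma_{p,\theta}$ of \cite{Khalf} consists of the distributions $u$ on $\bR^d_+$ with
\begin{equation} \label{defH}
\|u\|^p_{H^\gamma_{p,\theta}}:=\sum_{m\in\bZ}e^{m\theta}\|\zeta u(e^m\cdot)\|^p_{H^\gamma_p}<\infty.
\end{equation}
The normalization \eqref{partition} is only a convenience, since all admissible cutoff functions give equivalent norms. The spaces $H^\gamma_p(l_2)$ and $H^\gamma_{p,\theta}(l_2)$ are obtained by starting from $L_p(\bR^d;l_2)$.

Following \cite{KR}, we define the Banach spaces $H^{\gamma+1,(1)}_{p,\theta}(l_2)$ and $\Ht$ by the norms
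\begin{align*}
\|g\|_{H^{\gamma+1,(1)}_{p,\theta}(l_2)}&:=\|g\|_{H^\gamma_{p,\theta}(l_2)}+\|D_xg\|_{H^\gamma_{p,\theta}(l_2)},\\
\|u\|_{\Ht}&:=\sum_{r=0}^2\|D_x^ru\|_{H^\gamma_{p,\theta}}+\|x_d^{-1}D_du\|_{H^{\gamma+1}_{p,\theta}}.
\end{align*}
The finiteness of the last term expresses the Neumann condition. Initial values are taken from the real interpolation space
\begin{equation*}
U^{\gamma+2}_{p,\theta}:=\left(L_p(\Omega,\cF_0;\Ht),\ L_p(\Omega,\cF_0;H^\gamma_{p,\theta})\right)_{1/p,p}.
\end{equation*}

Blackboard letters denote the corresponding spaces of processes. For instance, $\bH^\gamma_{p,\theta}(\tau)$ consists of the predictable $H^\gamma_{p,\theta}$-valued processes with
\begin{equation*}
\|u\|^p_{\bH^\gamma_{p,\theta}(\tau)}:=\bE\int_0^\tau\|u(t)\|^p_{H^\gamma_{p,\theta}}dt<\infty,
\end{equation*}
and $\bL_p(\tau):=\bH^0_p(\tau)$. The space of free terms is
\begin{equation*}
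\bY(\tau):=\bH^\gamma_{p,\theta}(\tau)\times\bH^{\gamma+1,(1)}_{p,\theta}(\tau,l_2),
\end{equation*}
where $\|(f,g)\|^p_{\bY(\tau)}$ is the sum of the $p$-th powers of the two norms.

All equations are understood in the sense of distributions. That is, $du=F\,dt+G^kdw^k_t$ with $u(0)=u_0$ means that, for each smooth $\phi$ compactly supported in the domain, almost surely
\begin{equation*}
(u(t),\phi)=(u_0,\phi)+\int_0^t(F(s),\phi)\,ds+\int_0^t(G^k(s),\phi)\,dw^k_s\quad\text{for all }t\leq\tau.
\end{equation*}
Such an equation may be differentiated in $x$ and multiplied by smooth functions of $x$.

\begin{definition}
The space $\Hneu$ consists of those $u\in\bHt(\tau)$ for which $u(0)\in U^{\gamma+2}_{p,\theta}$ and $du=\bD u\,dt+\bS^ku\,dw^k_t$ on $\bR^d_+$ with some $(\bD u,\bS u)\in\bY(\tau)$. Its norm is
\begin{align*}
\|u\|_{\Hneu}&:=\|u\|_{\bHt(\tau)}+\|u(0)\|_{U^{\gamma+2}_{p,\theta}}\\
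&\quad+\|\bD u\|_{\bH^\gamma_{p,\theta}(\tau)}+\|\bS u\|_{\bH^{\gamma+1,(1)}_{p,\theta}(\tau,l_2)}.
\end{align*}
An element of this space is a solution of \eqref{maineq} if it satisfies the first and third lines of \eqref{maineq}.
\end{definition}

\subsection{Main result}

The following hypotheses are those of \cite{KR}.

\begin{assumption} \label{as_coeff}
The functions $a^{ij}$ and $\sigma^{ik}$ are predictable. For some $\delta_0,\delta_1\in(0,1]$ and all $\omega$, $t\in(0,T)$, and $\xi\in\bR^d$,
\begin{equation*}
\delta_0|\xi|^2\leq\delta_1a^{ij}\xi_i\xi_j\leq\left(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\right)\xi_i\xi_j\leq a^{ij}\xi_i\xi_j\leq\delta_0^{-1}|\xi|^2.
\end{equation*}
\end{assumption}

\begin{assumption} \label{as_semi}
$(i)$ For each $u\in\Ht$, the processes $f(t,\cdot,u)$ and $g(t,\cdot,u)$ are predictable, with values in $H^\gamma_{p,\theta}$ and $H^{\gamma+1,(1)}_{p,\theta}(l_2)$ respectively. Also, $(f(0),g(0))\in\bY(\tau)$.

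$(ii)$ To each $\varepsilon>0$ there corresponds $N_\varepsilon>0$ such that, for all $\omega$, $t$, and $u,v\in\Ht$,
\begin{align} \label{lipschitz}
&\|f(t,\cdot,u)-f(t,\cdot,v)\|^p_{H^\gamma_{p,\theta}}+\|g(t,\cdot,u)-g(t,\cdot,v)\|^p_{H^{\gamma+1,(1)}_{p,\theta}(l_2)}\nonumber\\
&\leq\varepsilon\left(\|D_x^2(u-v)\|^p_{H^\gamma_{p,\theta}}+\|x_d^{-1}D_d(u-v)\|^p_{H^{\gamma+1}_{p,\theta}}\right)+N_\varepsilon\|u-v\|^p_{H^\gamma_{p,\theta}}.
\end{align}
\end{assumption}

\begin{theorem}[Kim and Ryu] \label{thm_main}
Let $\gamma\in\bR$, $p\in[2,\infty)$, and
\begin{equation} \label{theta}
d-1+p\left(1-\frac{1}{p(1-\delta_1)+\delta_1}\right)<\theta<d-1+p.
\end{equation}
Under Assumptions \ref{as_coeff} and \ref{as_semi}, for every stopping time $\tau\leq T$ and every $u_0\in U^{\gamma+2}_{p,\theta}$, problem \eqref{maineq} has exactly one solution $u\in\Hneu$. It satisfies
\begin{equation} \label{main_est}
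\|u\|_{\Hneu}\leq N\left(\|u_0\|_{U^{\gamma+2}_{p,\theta}}+\|f(0)\|_{\bH^\gamma_{p,\theta}(\tau)}+\|g(0)\|_{\bH^{\gamma+1,(1)}_{p,\theta}(\tau,l_2)}\right),
\end{equation}
with $N$ determined by $d,\gamma,p,\theta,\delta_0,\delta_1,T$, and the function $\varepsilon\mapsto N_\varepsilon$.
\end{theorem}

Assumption \ref{as_coeff} is in force from now on. Symmetrizing $(a^{ij})$ changes neither the equation nor the assumption, so we take $a^{ij}=a^{ji}$. Then $|a^{ij}|\leq\delta_0^{-1}$ and $\sum_k|\sigma^{ik}|^2\leq2\delta_0^{-1}$. We write
\begin{equation*}
L:=a^{ij}D_{ij},\qquad\Lambda^k:=\sigma^{ik}D_i.
\end{equation*}

\section{Some known results} \label{sec_known}

We need only the most basic properties of $H^\gamma_{p,\theta}$, for which we refer to \cite{Khalf,Ksome}.

\begin{lemma} \label{lem_basic}
Let $\gamma,\theta,\nu\in\bR$. The following linear maps are bounded:

$(i)$ $u\mapsto x_d^\nu u$, from $H^\gamma_{p,\theta+\nu p}$ to $H^\gamma_{p,\theta}$;

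$(ii)$ $u\mapsto x_dD_xu$, from $H^\gamma_{p,\theta}$ to $H^{\gamma-1}_{p,\theta}$;

$(iii)$ $u\mapsto\eta u$, from $H^\gamma_{p,\theta}$ or $H^\gamma_p$ to $H^\gamma_p$, for any $\eta\in C_c^\infty(\bR_+)$.
\end{lemma}

Combining $(i)$ and $(ii)$ gives
\begin{equation} \label{derivative}
\|D_xv\|_{H^\gamma_{p,\theta}}\leq N\|x_d^{-1}v\|_{H^{\gamma+1}_{p,\theta}}.
\end{equation}

Next is the whole-space theorem \cite[Theorems 3.7, 4.10, and 5.1]{Kry99}. We will apply it in dimension $d-1$, with $s=0$ and $s=-2$.

\begin{lemma}[Krylov] \label{lem_whole}
Let $s\in\bR$, $F\in\bH^s_p(\tau)$, and $G\in\bH^{s+1}_p(\tau,l_2)$. On $\bR^d$, the equation
\begin{equation} \label{linear}
du=(Lu+F)\,dt+(\Lambda^ku+G^k)\,dw^k_t,\qquad u(0)=0,
\end{equation}
has a unique solution $u\in\bH^{s+2}_p(\tau)$, and
\begin{equation*}
\bE\sup_{t\leq\tau}\|u(t)\|^p_{H^s_p}+\|u\|^p_{\bH^{s+2}_p(\tau)}\leq N(d,s,p,\delta_0,T)\left(\|F\|^p_{\bH^s_p(\tau)}+\|G\|^p_{\bH^{s+1}_p(\tau,l_2)}\right).
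\end{equation*}
\end{lemma}

\begin{remark} \label{rem_multiplier}
Suppose that $du=F\,dt+G^kdw^k_t$ on $\bR^d$ and $u(0)=0$, where $F\in\bH^s_p(\tau)$ and $G\in\bH^s_p(\tau,l_2)$. Since $p\geq2$, the two integrals exist as continuous $H^s_p$-valued processes (see e.g.\ \cite{Kry10}). Thus $u$ is such a process too, and the equation holds in $H^s_p$. In particular, one may apply $(1-\lambda\Delta)^{r/2}$ to it for any $\lambda>0$ and $r\in\bR$.
\end{remark}

The Dirichlet theorem below is \cite[Theorem 3.3]{KL}. The bound for the second term in \eqref{dirichlet_est} comes from the embedding \cite[Theorem 2.11]{KL}.

\begin{lemma}[Krylov and Lototsky] \label{lem_dirichlet}
Let $\gamma\in\bR$, let $\theta$ satisfy \eqref{theta}, and suppose that $x_dF\in\bH^{\gamma-1}_{p,\theta}(\tau)$ and $G\in\bH^\gamma_{p,\theta}(\tau,l_2)$. On $\bR^d_+$, equation \eqref{linear} has a unique solution $v$ such that $x_d^{-1}v\in\bH^{\gamma+1}_{p,\theta}(\tau)$, and
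\begin{equation} \label{dirichlet_est}
\|x_d^{-1}v\|_{\bH^{\gamma+1}_{p,\theta}(\tau)}+\|v\|_{\bH^\gamma_{p,\theta}(\tau)}\leq N\left(\|x_dF\|_{\bH^{\gamma-1}_{p,\theta}(\tau)}+\|G\|_{\bH^\gamma_{p,\theta}(\tau,l_2)}\right).
\end{equation}
\end{lemma}

Finally, we recall the description of real interpolation spaces by traces \cite[Theorem 1.8.2]{T78}.

\begin{lemma}[Lions] \label{lem_trace}
Let $X_0\subset X_1$ be continuously embedded Banach spaces, and let $b\in(X_0,X_1)_{1/p,p}$. There is a function $V$ with $V(0)=b$ and
\begin{equation*}
\|V\|_{L_p(\bR_+;X_0)}+\|\partial_tV\|_{L_p(\bR_+;X_1)}\leq N(p)\|b\|_{(X_0,X_1)_{1/p,p}}.
\end{equation*}
\end{lemma}

\section{The tangential equation: existence and estimates} \label{sec_tan}

Let $L_0:=\sum_{i,j<d}a^{ij}D_{ij}$ and $\Lambda_0^k:=\sum_{i<d}\sigma^{ik}D_i$. In this section we solve
\begin{equation} \label{tangential}
du=(L_0u+F)\,dt+(\Lambda_0^ku+G^k)\,dw^k_t,\qquad u(0)=0,
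\end{equation}
first on $\bR^{d-1}$, then on $\bR^d$, and then on $\bR^d_+$. For $X=L_p(\bR^{d-1})$, $L_p(\bR^d)$, or $H^\gamma_{p,\theta}$, put
\begin{align*}
[u]_X^p&:=\bE\sup_{t\leq\tau}\|u(t)\|_X^p+\sum_{1\leq|\alpha|\leq2}\bE\int_0^\tau\|D^\alpha_{x'}u\|_X^p\,dt,\\
\langle F,G\rangle_X^p&:=\bE\int_0^\tau\|F\|_X^p\,dt+\sum_{|\alpha|\leq1}\bE\int_0^\tau\|D^\alpha_{x'}G\|^p_{X(l_2)}\,dt.
\end{align*}
The data $F$ and $G$ are always predictable.

Taking $\xi_d=0$ shows that the coefficients with indices less than $d$ satisfy Assumption \ref{as_coeff} in dimension $d-1$. So by Lemma \ref{lem_whole} with $s=0$, if $X=L_p(\bR^{d-1})$ and $\langle F,G\rangle_X<\infty$, then \eqref{tangential} has a solution on $\bR^{d-1}$ with
\begin{equation} \label{tan_est}
[u]_X\leq N_0\langle F,G\rangle_X,\qquad N_0=N_0(d,p,\delta_0,T).
\end{equation}
By the case $s=-2$, it is the only solution in $\bL_p(\bR^{d-1},\tau)$. If $d=1$, then $\bR^{d-1}$ is a point, $L_0=\Lambda_0^k=0$, and \eqref{tan_est} follows from the Burkholder--Davis--Gundy inequality.

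\begin{lemma} \label{lem_Lp}
Let $X=L_p(\bR^d)$ and $\langle F,G\rangle_X<\infty$. Then \eqref{tangential} has a unique solution $u\in\bL_p(\tau)$ on $\bR^d$, and \eqref{tan_est} holds with the same $N_0$.
\end{lemma}

\begin{proof}
Suppose that $u\in\bL_p(\tau)$ is a solution with zero data. For $\varphi\in C_c^\infty(\bR)$, the process $\int_\bR u\varphi\,dx_d$ belongs to $\bL_p(\bR^{d-1},\tau)$ and solves \eqref{tangential} on $\bR^{d-1}$ with zero data, so it vanishes. Since $\varphi$ is arbitrary, $u=0$.

For existence, consider first a finite sum
\begin{equation} \label{step}
(F,G)(t,x)=\sum_j1_{I_j}(x_d)\,(F_j,G_j)(t,x'),
\end{equation}
where the $I_j$ are disjoint bounded intervals. Let $u_j$ be the solution on $\bR^{d-1}$ with data $(F_j,G_j)$. Then $u:=\sum_j1_{I_j}u_j$ solves \eqref{tangential} on $\bR^d$, and
\begin{equation*}
[u]_X^p\leq\sum_j|I_j|\,[u_j]^p_{L_p(\bR^{d-1})}\leq N_0^p\sum_j|I_j|\,\langle F_j,G_j\rangle^p_{L_p(\bR^{d-1})}=N_0^p\langle F,G\rangle_X^p.
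\end{equation*}

General data are limits in $\langle\cdot,\cdot\rangle_X$ of data of the form \eqref{step}. Indeed, average in $x_d$ over the dyadic intervals of length $2^{-r}$ in $[-r,r)$, and set the result equal to zero elsewhere. These operators commute with $D_{x'}$, are contractions on $L_p(\bR^d)$ and $L_p(\bR^d;l_2)$, and tend strongly to the identity as $r\to\infty$. By linearity, the corresponding solutions form a Cauchy sequence in $[\,\cdot\,]_X$. Its limit satisfies \eqref{tangential} and \eqref{tan_est}. The lemma is proved.
\end{proof}

The next lemma is the main step. It holds for all $\gamma$ and $\theta$.

\begin{lemma} \label{lem_tan}
$(i)$ Let $\gamma,\theta\in\bR$, $X=H^\gamma_{p,\theta}$, and $\langle F,G\rangle_X<\infty$. Then \eqref{tangential} has a solution $u\in\bH^\gamma_{p,\theta}(\tau)$ on $\bR^d_+$ that satisfies \eqref{tan_est} with the same $N_0$.

$(ii)$ Let $z$ solve \eqref{tangential} on $\bR^d_+$ with zero data. If $\zeta_mz\in\bH^s_p(\tau)$ for some $s\in\bR$ and all $m\in\bZ$, then $z=0$.
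\end{lemma}

\begin{proof}
The operators $L_0$ and $\Lambda_0^k$ have coefficients independent of $x$ and contain no derivative in $x_d$. Hence they commute with $(1-\lambda\Delta)^{r/2}$ and with multiplication by $\zeta_m$. In view of Remark \ref{rem_multiplier}, applying either operation to a solution of \eqref{tangential} gives the solution of the same equation with correspondingly transformed data. Products with $\zeta_m$ are extended by zero to $\bR^d$.

$(ii)$ The process $(1-\Delta)^{s/2}(\zeta_mz)\in\bL_p(\tau)$ solves \eqref{tangential} on $\bR^d$ with zero data. It vanishes by Lemma \ref{lem_Lp}. Thus $\zeta_mz=0$ for all $m$, and $z=0$.

$(i)$ Define
\begin{equation*}
B_m:=(1-e^{2m}\Delta)^{\gamma/2},\qquad J_mh:=B_m(\zeta_mh).
\end{equation*}
Each $B_m$ is an isomorphism from $H^\gamma_p$ onto $L_p=L_p(\bR^d)$. Since
\begin{equation*}
(1-\Delta)^{\gamma/2}\big(\zeta h(e^m\cdot)\big)=(J_mh)(e^m\cdot),
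\end{equation*}
definition \eqref{defH} reads
\begin{equation} \label{norm}
\|h\|_X^p=\sum_{m\in\bZ}e^{m(\theta-d)}\|J_mh\|^p_{L_p}.
\end{equation}
The same identity holds for $l_2$-valued $h$, and $J_m$ commutes with $D_{x'}$. In particular, $\langle J_mF,J_mG\rangle_{L_p}<\infty$. Let $u_m$ be the solution given by Lemma \ref{lem_Lp} for the data $(J_mF,J_mG)$, and set
\begin{equation*}
u:=\sum_{m\in\bZ}\zeta_mB_m^{-1}u_m.
\end{equation*}
This sum is locally finite in $x_d>0$, and its $m$-th term solves \eqref{tangential} with data $(\zeta_m^2F,\zeta_m^2G)$. By \eqref{partition}, $u$ solves \eqref{tangential} on $\bR^d_+$ with data $(F,G)$.

Fix $n\in\bZ$. By Lemma \ref{lem_basic} $(iii)$, $\zeta_nu$ is a finite sum of elements of $\bH^\gamma_p(\tau)$. Therefore $J_nu$ belongs to $\bL_p(\tau)$, and it solves \eqref{tangential} on $\bR^d$ with data $(J_nF,J_nG)$. Uniqueness in Lemma \ref{lem_Lp} gives $J_nu=u_n$. Using \eqref{norm} twice, we obtain
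\begin{equation*}
[u]_X^p\leq\sum_{n\in\bZ}e^{n(\theta-d)}[u_n]^p_{L_p}\leq N_0^p\sum_{n\in\bZ}e^{n(\theta-d)}\langle J_nF,J_nG\rangle^p_{L_p}=N_0^p\langle F,G\rangle_X^p.
\end{equation*}
Finally, $D_{x'}^\alpha u$, $|\alpha|\leq2$, is predictable as an $X$-valued process, because \eqref{norm} embeds $X$ isometrically into a weighted $l_p$-sum of copies of $L_p$, and each $J_nD_{x'}^\alpha u=D_{x'}^\alpha u_n$ is predictable. The lemma is proved.
\end{proof}

\section{Proof of the main theorem} \label{sec_proof}

In this section $\gamma\in\bR$ and $\theta$ satisfies \eqref{theta}. We begin with the linear equation
\begin{equation} \label{neumann}
du=(Lu+f)\,dt+(\Lambda^ku+g^k)\,dw^k_t\quad\text{on }\bR^d_+,
\end{equation}
where $(f,g)\in\bY(\tau)$ does not depend on $u$. The coefficients are bounded and independent of $x$, so
\begin{equation} \label{bounded}
\|(Lu,\Lambda u)\|_{\bY(\tau)}\leq N\|u\|_{\bHt(\tau)}.
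\end{equation}
Consequently, a solution $u\in\bHt(\tau)$ of \eqref{neumann} with $u(0)\in U^{\gamma+2}_{p,\theta}$ automatically lies in $\Hneu$.

\begin{lemma} \label{lem_zero}
For each $(f,g)\in\bY(\tau)$, equation \eqref{neumann} with $u(0)=0$ has a unique solution $u\in\bHt(\tau)$, and
\begin{equation} \label{zero_est}
\bE\sup_{t\leq\tau}\|u(t)\|^p_{H^\gamma_{p,\theta}}+\|u\|^p_{\bHt(\tau)}\leq N_1\|(f,g)\|^p_{\bY(\tau)},
\end{equation}
where $N_1=N_1(d,\gamma,p,\theta,\delta_0,\delta_1,T)$.
\end{lemma}

\begin{proof}
With $P:=a^{dd}D_d+2\sum_{i<d}a^{id}D_i$, we have
\begin{equation} \label{split}
L=L_0+PD_d,\qquad\Lambda^k=\Lambda_0^k+\sigma^{dk}D_d.
\end{equation}

\textit{Step 1: the normal derivative.} By Lemma \ref{lem_basic} $(ii)$, $x_dD_df\in\bH^{\gamma-1}_{p,\theta}(\tau)$. Also, $D_dg\in\bH^\gamma_{p,\theta}(\tau,l_2)$. Thus Lemma \ref{lem_dirichlet} provides a solution of
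\begin{equation} \label{eq_v}
dv=(Lv+D_df)\,dt+(\Lambda^kv+D_dg^k)\,dw^k_t,\qquad v(0)=0.
\end{equation}
By \eqref{dirichlet_est} and \eqref{derivative},
\begin{equation} \label{v_est}
\|x_d^{-1}v\|_{\bH^{\gamma+1}_{p,\theta}(\tau)}+\|v\|_{\bH^\gamma_{p,\theta}(\tau)}+\|D_xv\|_{\bH^\gamma_{p,\theta}(\tau)}\leq N\|(f,g)\|_{\bY(\tau)}.
\end{equation}

\textit{Step 2: construction of $u$.} Put
\begin{equation*}
F:=f+Pv,\qquad G^k:=g^k+\sigma^{dk}v.
\end{equation*}
By \eqref{v_est}, $\langle F,G\rangle_{H^\gamma_{p,\theta}}\leq N\|(f,g)\|_{\bY(\tau)}$. Lemma \ref{lem_tan} $(i)$ gives a solution $u\in\bH^\gamma_{p,\theta}(\tau)$ of \eqref{tangential} with these data, and
\begin{equation} \label{u_est}
[u]_{H^\gamma_{p,\theta}}\leq N\|(f,g)\|_{\bY(\tau)}.
\end{equation}

\textit{Step 3: $D_du=v$.} Differentiating in $x_d$ shows that $D_du$ solves \eqref{tangential} with data $(D_dF,D_dG)$. So does $v$, because of \eqref{eq_v} and the identities
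\begin{equation*}
Lv+D_df=L_0v+D_dF,\qquad\Lambda^kv+D_dg^k=\Lambda_0^kv+D_dG^k,
\end{equation*}
which follow from \eqref{split}. Hence $z:=D_du-v$ solves \eqref{tangential} with zero data. Since $u,v\in\bH^\gamma_{p,\theta}(\tau)$, Lemma \ref{lem_basic} $(iii)$ yields
\begin{equation*}
\zeta_mz=D_d(\zeta_mu)-(D_d\zeta_m)u-\zeta_mv\in\bH^{\gamma-1}_p(\tau),\qquad m\in\bZ.
\end{equation*}
Thus $z=0$ by Lemma \ref{lem_tan} $(ii)$.

Now \eqref{split} gives $L_0u+F=Lu+f$ and $\Lambda_0^ku+G^k=\Lambda^ku+g^k$, so $u$ solves \eqref{neumann}. In the left-hand side of \eqref{zero_est}, the terms containing $D_d$ are $x_d^{-1}D_du=x_d^{-1}v$, $D_du=v$, and $D_xD_du=D_xv$. They are bounded by \eqref{v_est}, and all other terms by \eqref{u_est}. This proves existence and \eqref{zero_est}.

\textit{Step 4: uniqueness.} Let $u\in\bHt(\tau)$ solve \eqref{neumann} with $f=0$, $g=0$, and $u(0)=0$. Then $D_du$ solves \eqref{eq_v} with zero data, and $x_d^{-1}D_du\in\bH^{\gamma+1}_{p,\theta}(\tau)$. By Lemma \ref{lem_dirichlet}, $D_du=0$. By \eqref{split}, $u$ then solves \eqref{tangential} with zero data, and $u=0$ by Lemma \ref{lem_tan} $(ii)$. The lemma is proved.
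\end{proof}

The remaining two steps are standard. We subtract an extension of the initial value, and then apply the contraction principle in an exponentially weighted norm, a device due to Bielecki \cite{B56}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
\textbf{1.} Linear case with initial value $u_0$.

Apply Lemma \ref{lem_trace} to $b=u_0$ and the pair of spaces defining $U^{\gamma+2}_{p,\theta}$. By Fubini's theorem, the resulting $V$ and $\partial_tV$ have versions that are $\cF_0\otimes\mathcal{B}(\bR_+)$-measurable, hence predictable, and such that $V(t)=u_0+\int_0^t\partial_sV\,ds$. Moreover,
\begin{equation*}
\|V\|_{\bHt(\tau)}+\|\partial_tV\|_{\bH^\gamma_{p,\theta}(\tau)}\leq N\|u_0\|_{U^{\gamma+2}_{p,\theta}}.
\end{equation*}
A process $u$ solves \eqref{neumann} with $u(0)=u_0$ if and only if $u-V$ solves \eqref{neumann} with zero initial value and free terms $(f+LV-\partial_tV,\ g+\Lambda V)$. By \eqref{bounded} and Lemma \ref{lem_zero}, for each $h\in\bY(\tau)$ there is therefore a unique solution $\cR h\in\Hneu$ of \eqref{neumann} with free terms $h$ and initial value $u_0$, and
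\begin{equation} \label{lin_est}
\|\cR h\|_{\Hneu}\leq N\left(\|u_0\|_{U^{\gamma+2}_{p,\theta}}+\|h\|_{\bY(\tau)}\right).
\end{equation}

\textbf{2.} Semi-linear case.

Here $N$ may also depend on the function $N_\varepsilon$. The maps $f$ and $g$ are predictable for fixed $u$ and continuous in $u$. So for $u\in\bHt(\tau)$ the pair $(f(u),g(u))$ is predictable, and \eqref{lipschitz} with $\varepsilon=1$ gives
\begin{equation} \label{growth}
\|(f(u),g(u))\|_{\bY(\tau)}\leq\|(f(0),g(0))\|_{\bY(\tau)}+N\|u\|_{\bHt(\tau)}.
\end{equation}
Thus $\Phi h:=(f(\cR h),g(\cR h))$ maps $\bY(\tau)$ into itself. The solutions of \eqref{maineq} in $\Hneu$ are exactly the processes $\cR h$ with $\Phi h=h$.

For $h,\bar h\in\bY(\tau)$, let $z:=\cR h-\cR\bar h$ and $\psi(t):=\|h-\bar h\|^p_{\bY(\tau\wedge t)}$. Since $z(0)=0$, we can use \eqref{zero_est} with the stopping times $\tau\wedge s$, $s\leq T$, to get
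\begin{gather*}
\|z\|^p_{\bHt(\tau\wedge t)}\leq N_1\psi(t),\\
\|z\|^p_{\bH^\gamma_{p,\theta}(\tau\wedge t)}\leq\int_0^t\bE\sup_{r\leq\tau\wedge s}\|z(r)\|^p_{H^\gamma_{p,\theta}}\,ds\leq N_1\int_0^t\psi(s)\,ds.
\end{gather*}
Together with \eqref{lipschitz}, this yields
\begin{equation} \label{volterra}
\|\Phi h-\Phi\bar h\|^p_{\bY(\tau\wedge t)}\leq N_1\varepsilon\psi(t)+N_1N_\varepsilon\int_0^t\psi(s)\,ds,\qquad t\leq T.
\end{equation}
Choose $\varepsilon:=2^{-p-1}/N_1$ and $\lambda:=2^{p+1}N_1N_\varepsilon$, and define
\begin{equation*}
|h|_\lambda:=\sup_{t\leq T}e^{-\lambda t/p}\|h\|_{\bY(\tau\wedge t)}.
\end{equation*}
This norm satisfies $|h|_\lambda\leq\|h\|_{\bY(\tau)}\leq e^{\lambda T/p}|h|_\lambda$. Since $\psi(s)\leq e^{\lambda s}|h-\bar h|^p_\lambda$, \eqref{volterra} implies
\begin{equation*}
|\Phi h-\Phi\bar h|^p_\lambda\leq N_1(\varepsilon+N_\varepsilon/\lambda)\,|h-\bar h|^p_\lambda=2^{-p}|h-\bar h|^p_\lambda.
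\end{equation*}
Hence $\Phi$ has exactly one fixed point $h$, and $u:=\cR h$ is the unique solution of \eqref{maineq}. The fixed point satisfies $|h|_\lambda\leq2|\Phi0|_\lambda$. By \eqref{growth} and \eqref{lin_est},
\begin{equation*}
\|h\|_{\bY(\tau)}\leq2e^{\lambda T/p}\|\Phi0\|_{\bY(\tau)}\leq N\left(\|u_0\|_{U^{\gamma+2}_{p,\theta}}+\|(f(0),g(0))\|_{\bY(\tau)}\right).
\end{equation*}
Inserting this into \eqref{lin_est} gives \eqref{main_est}. The theorem is proved.
\end{proof}

\begin{remark}
Condition \eqref{theta} entered only through Lemma \ref{lem_dirichlet}. The proof therefore applies to any $\theta$ for which the conclusion of that lemma holds, with a constant uniform over the stopping times $\tau\leq T$.
\end{remark}

\end{document}
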